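\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\gm{\gamma}
\newcommand\kp{\kappa}
\newcommand\sg{\sigma}
\newcommand\dl{\delta}
\newcommand\ep{\varepsilon}
\newcommand\pd{\partial}
\newcommand\Dx{\nabla_{\!x}}
\newcommand\Dt{\nabla_{\!t}}
\newcommand\RR{{\bf R}}
\newcommand\Ip[1]{\langle#1\rangle}
\newcommand\Nr[1]{\mathopen\|#1\mathclose\|}
\newcommand\wto{\rightharpoonup}
\allowdisplaybreaks

\begin{document}

\title[Elastic wire with vanishing thickness]
{Motion of an elastic wire with vanishing thickness
in a Riemannian manifold}
\author{Claude}
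\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed inextensible wire with thickness moves for all time in a complete
Riemannian manifold, unless it approaches a geodesic.
We study the wire without thickness, the dynamical Euler elastica, assuming
only that the energy is finite.
When the thickness tends to zero, every limit of motions with bounded energy
solves the equation of the thin wire, but with bending stiffness
$1+\sg(x,t)^2$ in place of $1$.
An example shows that $\sg$ need not vanish.
For all non-geodesic data of finite energy and every $\ep>0$, we construct a
weak solution with stiffness between $1$ and $1+\ep$ which exists forever or
until it becomes a geodesic.
It has stiffness $1$ and equals the smooth solution while the latter exists.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $(M,g)$ be a complete oriented Riemannian manifold of dimension $n$.
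By a {\em wire} we mean a curve $\gm:S^1=\RR/{\bf Z}\to M$ of unit speed.
For a motion $\gm(x,t)$ of a wire we write $\xi=\gm_x$, $\eta=\gm_t$ and
$\kp=\Dx\xi$.
The symbols $\Ip{*,*}$ and $\Nr*$ stand for the inner product and the norm of
$L^2(S^1)$.
A wire of {\em thickness} $h\ge0$ has elastic energy $\Nr\kp^2$ and kinetic
energy $\Nr\eta^2+h^2\Nr{\Dt\xi}^2$.
Hamilton's principle leads to
\begin{equation}
\label{eq:thick}
\Dt\eta=\Dx(h^2\Dt^2\xi-\Dx\kp-\mu\xi)
+R(\xi,\kp)\xi-h^2R(\xi,\Dt\xi)\eta,
\quad|\xi|=1,
\end{equation}
where the multiplier $\mu(x,t)$ is unknown.
Smooth solutions preserve the sum of the two energies.

For $h>0$ the equation is hyperbolic, and its long-time theory is available.
It is due to R.~Caflisch and J.~Maddocks \cite{CM} in the plane, to N.~Koiso
and M.~Sugimoto \cite{KS} in $\RR^n$, and to Koiso \cite{K3} in a Riemannian
manifold, where the solution continues as long as it does not approach a
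geodesic.

For $h=0$ we have the classical model, the dynamical Euler elastica.
Short-time solutions with regular data were obtained by Koiso \cite{K1}
(Euclidean space), \cite{K2} (Riemannian manifolds), and by A.~Burchard and
L.~E.~Thomas \cite{BT} (data in $H^{7/2}\times H^{3/2}$ in $\RR^3$, and in
$H^3\times H^1$ in the plane).
Burchard and Thomas ask about long-time existence.
They single out the energy space $H^2\times L^2$ as the natural class, and
observe that the usual equation for $\mu$ has no evident meaning below
$H^3\times H^1$.
Related works treat a time-discrete scheme for an open wire \cite{GM}, small
motions of a strongly damped cantilever \cite{DW}, and Young measure solutions
for strings without bending energy \cite{SV}.
We know of no earlier existence theorem for closed thin wires in the energy
space, even for short time.

The purpose of this paper is to carry the long-time theory from $h>0$ to
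$h=0$, using only the energy.
It turns out that one more function has to be admitted.
A thin wire with {\em stiffness} $s(x,t)$ has elastic energy
$\int s|\kp|^2dx$, and its equation is
\begin{equation}
\label{eq:stiff}
\Dt\eta=-\Dx(\Dx(s\kp)+\mu\xi)+sR(\xi,\kp)\xi,\quad|\xi|=1.
\end{equation}
Weak solutions of \eqref{eq:stiff} with finite energy are defined in
Definition \ref{def:weak}.
A pair $(\gm,\sg)$ is called a {\em relaxed solution with energy bound $E_*$}
if $\gm$ is a weak solution of \eqref{eq:stiff} with $s=1+\sg^2$, no curve
$\gm(t)$ is a geodesic, $\sg\in L^\infty_{\rm loc}H^1$, and
\begin{equation}
\label{eq:energy}
\Nr\eta^2+\Nr\kp^2+\Nr{\Dx(\sg\xi)}^2\le E_*
\quad\text{for almost all $t$.}
\end{equation}
{\em Data of finite energy} are a wire $\gm_0\in H^2$ and a vector field
$\eta_0\in L^2$ along it such that $\Ip{\eta_0,\Dx(f\xi_0)}=0$ for all
$f\in H^1$.
A relaxed solution with these data is {\em admissible} if \eqref{eq:energy}
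holds with $E_*=\Nr{\eta_0}^2+\Nr{\kp_0}^2$.

\begin{theorem}[Theorem \ref{thm:limit}]
\label{thm:A}
Consider smooth solutions of \eqref{eq:thick} on $[0,T]$ whose thickness
tends to $0$ and whose energy is bounded.
Suppose that they start in a compact set and stay uniformly away from
geodesics.
Then a subsequence converges in $C^0([0,T],C^1)$ to a relaxed solution.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:existence}, Corollary \ref{cor:global}]
\label{thm:B}
Let $(\gm_0,\eta_0)$ be data of finite energy, where $\gm_0$ is not a
geodesic, and let $\ep(t)$ be any positive continuous function on
$[0,\infty)$.
There is an admissible solution on an interval $[0,T)$ whose stiffness
satisfies
$$1\le s(x,t)\le1+\ep(t).$$
Either $T=\infty$, or $\gm(t)$ converges in $C^1$ to a geodesic as $t\to T$.
If $M$ has non-positive sectional curvature, in particular if $M=\RR^n$, then
$T=\infty$.
\end{theorem}

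\begin{theorem}[Theorem \ref{thm:unique}]
\label{thm:C}
As long as \eqref{eq:thick} with $h=0$ has a smooth non-geodesic solution,
every admissible solution with the same data coincides with it and has
$\sg=0$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:example}]
\label{thm:D}
In $\RR^6$ there are smooth solutions of \eqref{eq:thick} with bounded energy
and thickness tending to $0$, or equal to $0$, whose limit has $\sg\not\equiv0$
and is not a weak solution with stiffness $1$.
\end{theorem}

Thus weak convergence changes the equation in just one way: the wire gets
stiffer.
The reason is as follows.
Short bending waves periodically take up and release length, so the tension
oscillates with unbounded amplitude.
Its time integral stays bounded, and $\sg^2$ is the variance of this integral.

We do not prove that one can take $\ep=0$ in Theorem \ref{thm:B}.
Theorem \ref{thm:D} shows that this cannot follow from weak compactness and
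an energy bound alone.
It does not disprove it, because the data in the example do not converge in
the energy norm.

Several ideas used here have a history.
Stiffening of a beam by an imposed fast axial load is known in engineering
\cite{JTT}.
Extra forces created by fast oscillation about a constraint go back to
\cite{RU} and \cite{T}.
On this basis T.~Drivas and D.~Glukhovskiy \cite{DG} formally derived a
bending term of the same type for the stiff limit of an extensible thread.
A multiplier integrated in time is used for the elastica in \cite{DMP}, and
the removal of a multiplier by an exterior product is familiar from wave maps
\cite{S}.
The device of restarting a solution to keep a defect small appears for gas
dynamics in \cite{FLY}.
Theorem \ref{thm:C} is proved by the relative energy method, compare
\cite{BDS}.

In section \ref{sec:form} we rewrite the equation as a system which does not
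contain $\mu$ and makes sense at finite energy.
In section \ref{sec:limit} we estimate its unknowns uniformly in $h$ and
compute the limits of the nonlinear terms.
This is the main step.
Sections \ref{sec:existence}, \ref{sec:unique} and \ref{sec:example} contain
the proofs of Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:D}.

\section{Weak form of the equation}
\label{sec:form}

We fix an isometric embedding $M\subset\RR^d$.
Then the bundle $SO(M)$ of oriented orthonormal frames also lies in a
Euclidean space, and norms of maps into $M$ and $SO(M)$ refer to these
embeddings.
We write $L^\infty X$ for $L^\infty$ in $t$ with values in $X(S^1)$, and
$\Nr*_\infty$ for the supremum over $x$.
Note that $L^1\subset H^{-1}$, that multiplication $H^1\times H^{-1}\to H^{-1}$
is continuous, and that
\begin{equation}
\label{eq:interp}
\Nr u^2\le\Nr u_{H^{-1}}\Nr u_{H^1},\qquad
\Nr u_\infty\le C\Nr u_{H^{-1}}^{1/4}\Nr u_{H^1}^{3/4}.
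\end{equation}

\subsection{Elimination of the multiplier}

A tangent vector of $SO(M)$ at $e$ is uniquely the sum of a horizontal vector
$\mathsf H(e)v$ with $v\in\RR^n$ and a vertical vector $\mathsf V(e)A$ with
$A\in\mathfrak{so}(n)$.
Given a smooth motion, we choose a frame field along $\gm(\cdot,0)$ and
transport it in parallel along the $t$-lines.
We get a map $e(x,t)\in SO(M)$, and identify tensors along $\gm$ with their
components in $e$.
Then $\Dt=\pd_t$ and $\Dx=D:=\pd_x+A$ with a skew-symmetric matrix $A(x,t)$,
and $R$ is a smooth function of $e$.
On $2$-vectors $D$ acts by the Leibniz rule.

Consider the system
\begin{equation}
\label{eq:system}
\left\{
\begin{aligned}
{\rm(a)}\quad&e_t=\mathsf H(e)\eta,\quad
e_x=\mathsf H(e)\xi+\mathsf V(e)A,\\
{\rm(b)}\quad&\xi_t=D\eta,\quad A_t=R(\eta,\xi),\quad|\xi|=1,\\
{\rm(c)}\quad&W_t=sR(\xi,\kp)\xi-R(\eta,\xi)P-h^2R(\xi,\xi_t)\eta,\\
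{\rm(d)}\quad&J_t=D(\eta\wedge P-s\,\xi\wedge\kp)+\eta\wedge W,
\end{aligned}
\right.
\end{equation}
where
$$\kp:=D\xi,\qquad W:=\eta-DP,\qquad J:=\xi\wedge(P-h^2\xi_t).$$

\begin{proposition}
\label{prop:system}
Let $\gm$ be a smooth solution of \eqref{eq:thick} or of \eqref{eq:stiff}.
Put $s=1$ in the first case and $h=0$ in the second.
Then \eqref{eq:system} holds with
\begin{equation}
\label{eq:P}
P:=\int_0^t\bigl(h^2\xi_{tt}-D(s\kp)-\mu\xi\bigr)\,dt.
\end{equation}
Conversely, in either case a smooth solution of \eqref{eq:system} solves the
original equation with some $\mu$.
\end{proposition}

\begin{proof}
Equation (a) is the definition of $\xi$, $\eta$ and $A$, and (b) expresses
$\Dt\gm_x=\Dx\gm_t$ and $[\Dt,\Dx]=R(\eta,\xi)$.
By (b) we have $W_t=\eta_t-DP_t-R(\eta,\xi)P$.
So (c) is the original equation if $P_t$ is the integrand of \eqref{eq:P}.
Next,
\begin{gather*}
J_t=D\eta\wedge P+\xi\wedge(P_t-h^2\xi_{tt}),\\
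D\eta\wedge P=D(\eta\wedge P)+\eta\wedge W,\qquad
D(s\,\xi\wedge\kp)=\xi\wedge D(s\kp).
\end{gather*}
Hence (d) says exactly that $P_t-h^2\xi_{tt}+D(s\kp)$ is a multiple $-\mu\xi$
of $\xi$.
\end{proof}

\begin{definition}
\label{def:weak}
Let $s$ be locally bounded.
A motion $\gm$ is a {\em weak solution with stiffness $s$} if it has a
continuous lift $e$ to $SO(M)$, and there are
$\xi,P\in L^\infty_{\rm loc}H^1$ and $\eta,A\in L^\infty_{\rm loc}L^2$ such
that \eqref{eq:system} holds with $h=0$ in the sense of distributions.
Here ``loc'' refers to compact subsets of the time interval $[0,T)$ or
$[0,T]$.
\end{definition}

For a weak solution, $e$, $A$ and $W$ are locally Lipschitz in $t$ with values
in $L^2$.
The functions $\xi$ and $J=\xi\wedge P$ are locally Lipschitz with values in
$H^{-1}$, hence continuous by \eqref{eq:interp}.
We say that the solution has the {\em data} $(\gm_0,\eta_0)$ if
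$$\gm(0)=\gm_0,\qquad J(0)=0,\qquad W(0)=\eta_0,$$
in agreement with \eqref{eq:P}.

\begin{remark}
\label{rem:gauge}
The system with $h=0$ has two invariances.
One is the change of frame $e\mapsto eG$ with $G\in H^1(S^1,SO(n))$.
The other is $P\mapsto P+P_1$ with $P_1\in H^1(S^1,\RR^n)$.
Indeed, (b) gives $(DP_1)_t=R(\eta,\xi)P_1$ and
$(\xi\wedge P_1)_t=D(\eta\wedge P_1)-\eta\wedge DP_1$.
\end{remark}

\subsection{Estimation by curve bentness}

Following \cite[\S3.3]{K3}, we measure the distance from geodesics by the
{\em bentness}
$$B(\gm):=\inf_\phi\{\Nr{\phi-\xi}^2+\Nr{\Dx\phi}^2\}^{1/2}.$$
It is continuous in the $C^1$ topology and vanishes exactly on geodesics.
The choices $\phi=0$ and $\phi=\xi$ give $B\le\min\{1,\Nr\kp\}$.

\begin{lemma}
\label{lem:coercive}
Let $\gm\in H^2$ be a wire with $B(\gm)\ge b>0$.

{\rm(1)} For $f\in H^1$ we have
$\Nr f_\infty^2\le2B(\gm)^{-2}\Nr{\Dx(f\xi)}^2$.

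{\rm(2)} Suppose that $\gm$ lies in a compact set $M_0$ and has a frame with
$\Nr A$, $\Nr{\xi_x}\le K$.
Then, with $C$ depending only on $M_0$, $K$ and $b$,
$$\Nr u_{H^1}\le C(\Nr{Du}+\Nr{\xi\wedge u}_{H^{-1}})
\quad\text{for }u\in H^1(S^1,\RR^n).$$
\end{lemma}

\begin{proof}
(1) We have $\Nr{\Dx(f\xi)}^2=\Nr{f_x}^2+\Nr{f\kp}^2$ and
$\Nr f_\infty\le\Nr{f_x}+\min|f|\le\Nr{f_x}+\Nr{f\kp}/\Nr\kp$.

(2) Since $\Nr{u_x}\le\Nr{Du}+K\Nr u_\infty$, it is enough to bound
$\Nr u_\infty$.
If this fails, there are framed wires and fields $u_j$ with
$\Nr{u_j}_\infty=1$ for which both norms on the right tend to $0$.
The sequences $u_j$, $\xi_j$, $e_j$ are bounded in $H^1$.
We may assume that they converge uniformly and that $A_j$ converges weakly.
In the limit $Du=0$, hence $|u|=1$, and $\xi\wedge u=0$.
So $D\xi=0$ and the limit curve is a geodesic, contrary to $B\ge b$.
\end{proof}

\begin{lemma}
\label{lem:holder}
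Let a motion satisfy $\Nr\eta^2+\Nr\kp^2\le E_*$ on a time interval of length
at most $T$, and start in a compact set $M_0$.
Then it stays in a compact set, and
$$\Nr{\gm(t)}_{H^2}\le C,\qquad
\Nr{\gm(t)-\gm(t')}_{C^1}\le C|t-t'|^{1/4}.$$
The compact set and $C$ depend only on $M_0$, $E_*$ and $T$.
\end{lemma}

\begin{proof}
The mean over $x$ of the distance travelled is at most $TE_*^{1/2}$, the
curves have length $1$, and $M$ is complete.
This gives the compact set, and then the $H^2$ bound.
Moreover $\gm$ is Lipschitz in $t$ with values in $L^2$, and we apply
\eqref{eq:interp} to $\gm$ and $\gm_x$.
\end{proof}

\subsection{The velocity at a given time}

We decompose
\begin{equation}
\label{eq:pm}
P=p+m\xi,\qquad m:=P\cdot\xi.
\end{equation}
The normal part $p$ is the contraction of $\xi\wedge P$ with $\xi$, so it is
continuous for a weak solution.
The function $m$, and with it $\eta=Dp+W+D(m\xi)$, is so far defined only for
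almost all $t$.

\begin{lemma}
\label{lem:velocity}
Let $\gm$ be a weak solution which is never a geodesic.
After changing $m$ for a null set of times, the following hold for every $t$.

{\rm(1)} $(\gm(t),\eta(t))$ are data of finite energy.
If the solution has data $(\gm_0,\eta_0)$ of finite energy, then $P(0)=0$ and
$\eta(0)=\eta_0$.

{\rm(2)} $E(t):=\Nr{\eta(t)}^2+\Nr{\kp(t)}^2$ is lower semicontinuous.

{\rm(3)} If $t_j\to t$ and $E(t_j)\le E(t)$, then $P(t_j)\wto P(t)$ in $H^1$.
\end{lemma}

\begin{proof}
For $f\in H^1$ we have
$0=\frac d{dt}\int f|\xi|^2dx=-2\Ip{\eta,D(f\xi)}$.
So, for almost all $t$, the function $m(t)$ minimizes
$f\mapsto\Nr{Dp+W+D(f\xi)}$ on $H^1$.
By Lemma \ref{lem:coercive}~(1), this problem has a unique minimizer for every
$t$, and the minimizers are locally bounded in $H^1$.
We take the minimizer as $m(t)$, and (1) follows.

Let $t_j\to t$.
Along a subsequence $m(t_j)\wto f$ in $H^1$.
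Then $\kp(t_j)\wto\kp(t)$, and $\eta(t_j)$ converges weakly to
$Dp+W+D(f\xi)$ taken at time $t$.
The norm of this field is at least $\Nr{\eta(t)}$, with equality only for
$f=m(t)$.
This proves (2) and (3).
\end{proof}

\section{The limit of vanishing thickness}
\label{sec:limit}

\begin{theorem}
\label{thm:limit}
Let $\gm^k$ be smooth solutions of \eqref{eq:thick} on $[0,T]$ with thickness
$h_k\ge0$, where $h_k\to0$.
Suppose that their energies converge to $E_*$, that $B(\gm^k(t))\ge b>0$, that
$\gm^k(0)\to\gm_0$ uniformly in $M$, and that $\gm^k_t(0)\wto\eta_0$ in $L^2$.
Then a subsequence converges in $C^0([0,T],C^1)$ to $\gm$, where $(\gm,\sg)$ is
a relaxed solution with energy bound $E_*$ and data $(\gm_0,\eta_0)$.
\end{theorem}

The proof occupies this section.
We pass to subsequences without comment, and constants $C$ do not depend on
$k$.

\subsection{Estimation of $P$}

The holonomy of $\gm^k(0)$ is the exponential of a skew-symmetric matrix of
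bounded norm.
So we can choose the initial frame such that $A^k(\cdot,0)$ is a constant
matrix, and these matrices converge.
We define $P^k$ by \eqref{eq:P}.

\begin{lemma}
\label{lem:bounds}
The functions $e^k$, $\xi^k$, $P^k$ are bounded in $L^\infty H^1$.
The functions $e^k_t$, $A^k$, $A^k_t$, $W^k$, $W^k_t$ are bounded in
$L^\infty L^2$, and $\xi^k_t$, $J^k_t$ are bounded in $L^\infty H^{-1}$.
The terms $h_k^2\xi^k_t$ and $h_k^2R(\xi^k,\xi^k_t)\eta^k$ tend to $0$ in
$L^\infty L^2$.
\end{lemma}

\begin{proof}
We drop the index $k$.
By Lemma \ref{lem:holder} the curves lie in a compact set.
The bounds for $A$, $\xi$, $e$ and their time derivatives follow from the
energy, (a), (b) and $\xi_x=\kp-A\xi$.
If $h>0$, then $h\Nr{\xi_t}\le C$ and
$\Nr\eta_\infty^2\le\Nr\eta^2+2\Nr\eta\Nr{D\eta}\le C/h$.
So the last two terms have norms $O(h)$ and $O(h^{1/2})$.

Let $y:=1+\Nr W+\Nr J_{H^{-1}}$.
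Since $DP=\eta-W$ and $\xi\wedge P=J+h^2\xi\wedge\xi_t$,
Lemma \ref{lem:coercive}~(2) gives $\Nr P_{H^1}\le Cy$.
The right hand sides of (c) and (d) are of degree one in $(P,W)$, and $\eta$
and $\kp$ are bounded in $L^2$.
Hence
$$\Nr{W_t}+\Nr{J_t}_{H^{-1}}\le C(1+\Nr P_\infty+\Nr W)\le Cy.$$
As $y(0)\le C$, Gronwall's inequality completes the proof.
\end{proof}

\subsection{Convergence of the unknowns}

By Lemma \ref{lem:bounds}, the Ascoli theorem and \eqref{eq:interp}, the
functions $e^k$, $\xi^k$ and $\xi^k\wedge P^k$ converge uniformly, and
$W^k\to W$ in $L^\infty H^{-1}$.
In particular $\gm^k\to\gm$ in $C^0([0,T],C^1)$, and $R(e^k)\to R(e)$
uniformly.
All the functions in Lemma \ref{lem:bounds}, and also $\eta^k$ and $\kp^k$,
converge weakly-$*$ in the spaces where they are bounded.

\begin{lemma}
\label{lem:A}
We have $A^k\to A$ in $L^\infty L^2$, and $\eta^k\wedge W^k\to\eta\wedge W$ as
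distributions.
\end{lemma}

\begin{proof}
Let $\psi$ be a continuous $\RR^d$-valued function and $\psi'$ a smooth one.
Integrating by parts, we get
$$\Bigl\|\int_0^t\psi\cdot(\gm^k-\gm)_t\,dt\Bigr\|
\le C\sup|\psi-\psi'|+C(\psi')\sup|\gm^k-\gm|.$$
So the left hand side tends to $0$, uniformly in $t$.
The components of $\eta^k$ are the products of $\gm^k_t$ with the frame
vectors.
Therefore $\int_0^tc^k\eta^kdt\to\int_0^tc\,\eta\,dt$ in $L^\infty L^2$,
whenever continuous coefficients $c^k$ converge uniformly to $c$.
With $A^k_t=R(\eta^k,\xi^k)$ this gives the first claim.
It also shows that $X^k:=\int_0^t\eta^kdt$ converges in $L^\infty L^2$.
So we can pass to the limit in
$$\eta^k\wedge W^k=(X^k\wedge W^k)_t-X^k\wedge W^k_t.\qedhere$$
\end{proof}

Now (a), (b), the relations $\kp=D\xi$ and $W=\eta-DP$, and the initial
conditions pass to the limit.
So do all terms of (c) and (d), except those which contain the product
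$\eta^k\otimes P^k$.

\subsection{The limit of $\eta\otimes P$}

We decompose $P^k$ and $P$ as in \eqref{eq:pm}, and put $r^k:=m^k-m$.
Then $r^k\wto0$ weakly-$*$ in $L^\infty H^1$.
Since $p^k\to p$ uniformly,
\begin{equation}
\label{eq:Pk}
P^k=P+r^k\xi+o(1)\quad\text{in }L^\infty L^\infty.
\end{equation}
We insert this in $\eta^k-\eta=D(P^k-P)+(A^k-A)P^k+W^k-W$, where $D=\pd_x+A$
belongs to the limit, and obtain
\begin{equation}
\label{eq:etak}
\eta^k=\eta+D(r^k\xi)+o(1)\quad\text{in }L^\infty H^{-1}.
\end{equation}

For almost all $t$, the functions $r^k(\cdot,t)$ lie in a fixed closed ball
$\mathcal C$ of $H^1$, which is compact in the uniform topology.
Hence they generate a Young measure.
This is a measurable family of probability measures $\nu_t$ on $\mathcal C$
such that
\begin{equation}
\label{eq:young}
\int_0^T\Phi(t,r^k(t))\,dt\to\int_0^T\!\!\int_{\mathcal C}\Phi(t,r)\,d\nu_t(r)\,dt
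\end{equation}
for all continuous $\Phi$.
We define $\sg\ge0$ by
\begin{equation}
\label{eq:sigma}
\sg(x,t)^2:=\int_{\mathcal C}r(x)^2\,d\nu_t(r).
\end{equation}
Then $(r^k)^2\wto\sg^2$ weakly-$*$ in $L^\infty H^1$.

\begin{lemma}
\label{lem:product}
Weakly-$*$ in $L^\infty L^2$,
$$\eta^k\otimes P^k\wto\eta\otimes P+\sg^2\kp\otimes\xi
+\tfrac12(\sg^2)_x\,\xi\otimes\xi.$$
\end{lemma}

\begin{proof}
By \eqref{eq:Pk},
$\eta^k\otimes P^k=\eta^k\otimes P+r^k\eta^k\otimes\xi+o(1)$ in
$L^\infty L^2$.
The sequence $r^k\eta^k$ is bounded in $L^\infty L^2$.
Since $r^k$ is bounded in $L^\infty H^1$, we may multiply \eqref{eq:etak} by
it:
$$r^k\eta^k=r^k\eta+(r^k)^2\kp+\tfrac12((r^k)^2)_x\,\xi+o(1)
\quad\text{in }L^\infty H^{-1}.$$
The first term on the right tends weakly to $0$, and the other two tend to
$\sg^2\kp+\frac12(\sg^2)_x\xi$.
\end{proof}

The tensor $\xi\otimes\xi$ contributes neither to $\eta\wedge P$ nor to
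$R(\eta,\xi)P$.
Thus
\begin{align*}
\eta^k\wedge P^k&\wto\eta\wedge P-\sg^2\,\xi\wedge\kp,\\
-R(\eta^k,\xi^k)P^k&\wto-R(\eta,\xi)P+\sg^2R(\xi,\kp)\xi.
\end{align*}
So the limit satisfies (c) and (d) with $h=0$, and with the same function
$s=1+\sg^2$ in both.

\subsection{The energy inequality}

Let $\varphi(t)\ge0$ be continuous, and let $\Pi_l$ be the projection onto the
Fourier modes of order at most $l$.
By \eqref{eq:etak} and \eqref{eq:young},
\begin{align*}
\liminf_k\int\varphi\Nr{\eta^k-\eta}^2dt
&\ge\lim_k\int\varphi\Nr{\Pi_lD(r^k\xi)}^2dt\\
&=\int\varphi\int\Nr{\Pi_lD(r\xi)}^2d\nu_t\,dt.
\end{align*}
As $l\to\infty$, the inner integral increases to
$\int\Nr{r_x}^2d\nu_t+\Nr{\sg\kp}^2$.
The triangle inequality in $L^2(\nu_t)$ gives
$$\Nr{\sg(\cdot+y,t)-\sg(\cdot,t)}^2
\le\int\Nr{r(\cdot+y)-r}^2d\nu_t\le y^2\int\Nr{r_x}^2d\nu_t.$$
Hence $\sg\in L^\infty H^1$, and
$\liminf\int\varphi\Nr{\eta^k-\eta}^2dt\ge\int\varphi\Nr{D(\sg\xi)}^2dt$.
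Since $\eta^k\wto\eta$ and $\kp^k\wto\kp$, we conclude that
\begin{align*}
\int\varphi\,(\Nr\eta^2+\Nr\kp^2+\Nr{D(\sg\xi)}^2)\,dt
&\le\liminf_k\int\varphi\,(\Nr{\eta^k}^2+\Nr{\kp^k}^2)\,dt\\
&\le E_*\int\varphi\,dt.
\end{align*}
This is \eqref{eq:energy}.
Finally $B(\gm(t))\ge b$ by continuity, and Theorem \ref{thm:limit} is proved.

\section{Existence of a long-time solution}
\label{sec:existence}

We use the following theorem of Koiso \cite[\S3.5 and \S4]{K3}.

\begin{theorem}[Koiso]
\label{thm:koiso}
Let $h>0$, and let $(\gm_0,\eta_0)$ be smooth data with $|\xi_0|=1$,
$g(\Dx\eta_0,\xi_0)=0$ and $B(\gm_0)>0$.
Then \eqref{eq:thick} has a smooth solution on a maximal interval $[0,T)$, and
its energy is constant.
If $T<\infty$, then $\inf_{t<T}B(\gm(t))=0$.
\end{theorem}

The result is written in \cite{K3} for $h=1$.
Replacing $(g,x,t)$ by $(g/h^2,x/h,t/h^2)$ reduces to this case, with a wire of
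length $1/h$.
The length is normalized in \cite{K3}, but its value affects only the
constants in the proof.

\begin{lemma}
\label{lem:density}
Data of finite energy with $B(\gm_0)>0$ are limits in $H^2\times L^2$ of smooth
data satisfying the conditions of Theorem \ref{thm:koiso}.
\end{lemma}

\begin{proof}
Take smooth curves $c^k\to\gm_0$ in $H^2(S^1,M)$, and a smooth map
$Y:S^1\to\RR^d$ with $\Ip{\kp_0,Y}\ne0$.
Let $\pi$ be the normal projection onto $M$ near $\gm_0$.
The lengths $\ell_k(\lambda)$ of $\pi(c^k+\lambda Y)$ converge, in $C^1$ near
$\lambda=0$, to a function $\ell$ with $\ell(0)=1$ and
$\ell'(0)=-\Ip{\kp_0,Y}\ne0$.
So $\ell_k(\lambda_k)=1$ for some $\lambda_k\to0$.
Parametrizing these curves by arc length, we get smooth wires
$\gm^k_0\to\gm_0$ in $H^2$.

Take smooth fields $v^k$ along $\gm_0^k$ with $v^k\to\eta_0$ in $L^2$.
Let $\Dx(f_k\xi^k_0)$ be the orthogonal projection of $v^k$ onto
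$\{\Dx(f\xi^k_0)\mid f\in H^1\}$.
The function $f_k$ is smooth, since
$-f_k''+|\kp^k_0|^2f_k=-g(\Dx v^k,\xi^k_0)$.
By the condition on $\eta_0$,
\begin{align*}
\Nr{\Dx(f_k\xi^k_0)}^2
&=\Ip{v^k,f_k'\xi^k_0+f_k\kp^k_0}-\Ip{\eta_0,f_k'\xi_0+f_k\kp_0}\\
&=o(1)\Nr{f_k}_{H^1}.
\end{align*}
By Lemma \ref{lem:coercive}~(1) the projection tends to $0$, and we put
$\eta^k_0:=v^k-\Dx(f_k\xi^k_0)$.
\end{proof}

We call a solution on $[0,T)$ {\em maximal} if $T=\infty$, or if $\gm(t)$
converges in $C^1$ to a geodesic as $t\to T$.

\begin{proposition}
\label{prop:existence}
All data of finite energy with $B(\gm_0)>0$ have a maximal admissible
solution.
\end{proposition}

\begin{proof}
Take $(\gm^k_0,\eta^k_0)$ from Lemma \ref{lem:density}, and positive
$h_k\to0$ with $h_k\Nr{\Dx\eta^k_0}\to0$.
Let $\gm^k$ be the solution given by Theorem \ref{thm:koiso}.
Its energy tends to $\Nr{\eta_0}^2+\Nr{\kp_0}^2$.
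If $\gm^k$ reaches a geodesic or ceases to exist at a finite time, let $T_k$
be the first such time.
By Lemma \ref{lem:holder}, $\gm^k(t)$ then tends to a geodesic as $t\to T_k$,
and we let $\gm^k(t)$ be this geodesic for $t\ge T_k$.

By Lemma \ref{lem:holder} again, a subsequence converges in $C^1$, locally
uniformly on $[0,\infty)$, to some $\gm$.
Let $T\in(0,\infty]$ be the first zero of $B(\gm(t))$.
If $T'<T$, then $B(\gm^k)$ has a positive lower bound on $[0,T']$ for large
$k$.
In particular $\gm^k$ is a solution there.
We apply Theorem \ref{thm:limit} and take a diagonal sequence as $T'\to T$.
\end{proof}

By \eqref{eq:energy}, $\sg$ can be large only if a definite part of the energy
is missing from $E(t)$.
When this happens, we discard the missing part and start again.

\begin{theorem}
\label{thm:existence}
Let $(\gm_0,\eta_0)$ be data of finite energy with $B(\gm_0)>0$, and let
$\ep(t)>0$ be continuous on $[0,\infty)$.
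There is a maximal admissible solution with $\Nr{\sg(t)}_\infty^2\le\ep(t)$ for
almost all $t$.
\end{theorem}

\begin{proof}
Put $t_0=0$.
Suppose that non-geodesic data of finite energy $E_j$ are given at time
$t_j$.
Take a maximal admissible solution starting from them at $t_j$, normalized as
in Lemma \ref{lem:velocity}, and put
$$\dl(t):=\tfrac12\ep(t)B(\gm(t))^2.$$
This function is positive and continuous.
By Lemma \ref{lem:velocity}, the set of times with $E(t)\le E_j-\dl(t)$ is
closed in the interval of existence, and it does not contain $t_j$.
If it is empty, we keep the whole solution and stop.
Otherwise let $t_{j+1}>t_j$ be its first element.
We keep the solution on $[t_j,t_{j+1}]$ and take
$(\gm(t_{j+1}),\eta(t_{j+1}))$ as the new data.
Then
\begin{equation}
\label{eq:drop}
E_{j+1}\le E_j-\dl(t_{j+1}).
\end{equation}
On the part which we keep, Lemma \ref{lem:coercive}~(1) and \eqref{eq:energy}
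give, for almost all $t$,
$$\Nr\sg_\infty^2\le2B^{-2}(E_j-E(t))\le2B^{-2}\dl(t)=\ep(t).$$

We show that the pieces fit together.
Let $P_1$ be the value of $P$ at the end of a piece.
There $J=\xi\wedge P_1$ and $W=\eta-DP_1$.
The next piece begins with $J=0$ and $W=\eta$.
By Remark \ref{rem:gauge}, we may change its frame so that the two frames
agree at the junction, and then add $P_1$ to its $P$.
Now $e$, $\xi$, $A$, $W$ and $J$ are continuous across the junction.
These are the only quantities differentiated with respect to $t$ in
\eqref{eq:system}.
So the pieces form a weak solution, and it is admissible since $E_j\le E_0$.

If the process stops, or if $t_j\to\infty$, the solution is maximal.
Suppose that $t_j\to T<\infty$.
By \eqref{eq:drop}, $\sum\dl(t_j)<\infty$, hence $B(\gm(t_j))\to0$.
By Lemma \ref{lem:holder}, $\gm(t)$ has a limit in $C^1$ as $t\to T$, and this
limit is a geodesic.
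\end{proof}

\begin{corollary}
\label{cor:global}
The solution exists for all $t\ge0$ if the free homotopy class of $\gm_0$
contains no closed geodesic of length $1$.
This is always so when $M$ has non-positive sectional curvature.
\end{corollary}

\begin{proof}
The first statement is clear.
In non-positive curvature a closed geodesic minimizes the length in its free
homotopy class.
If it had length $1$, then $\gm_0$ would be a minimizer too, and hence a
geodesic.
\end{proof}

\section{Comparison with smooth solutions}
\label{sec:unique}

\begin{theorem}
\label{thm:unique}
Let $\bar\gm$ be a smooth solution of \eqref{eq:thick} with $h=0$ on $[0,T]$,
which is never a geodesic.
Let $(\gm,\sg)$ be an admissible solution on $[0,T]$ with the same data.
Then $\gm=\bar\gm$ and $\sg=0$.
\end{theorem}

\subsection{An identity for the energy}

We regard $U=(\xi,P,A,W,R)$ as a list of independent functions, where $A$ is
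skew-symmetric and $R$ has the symmetries of a curvature tensor.
We put $\eta:=DP+W$, $\kp:=D\xi$, $\mathcal E(U):=\Nr\eta^2+\Nr\kp^2$, and
\begin{align*}
F_1&:=\xi_t-D\eta,\qquad F_2:=A_t-R(\eta,\xi),\\
F_3&:=W_t-R(\xi,\kp)\xi+R(\eta,\xi)P,\\
F_4&:=(\xi\wedge P)_t-D(\eta\wedge P-\xi\wedge\kp)-\eta\wedge W,
\qquad F_5:=|\xi|^2-1.
\end{align*}

\begin{lemma}
\label{lem:identity}
There are polynomials $\lambda,\Lambda_1,\dots,\Lambda_5$ in $U$ and its
derivatives such that, for every smooth $U$,
\begin{equation}
\label{eq:identity}
\frac d{dt}\bigl(\mathcal E+\Ip{\lambda,F_5}\bigr)
=\sum_{j=1}^5\Ip{\Lambda_j,F_j}.
\end{equation}
\end{lemma}

\begin{proof}
We have
$$\eta_t=DP_t+R(\xi,\kp)\xi+F_2P+F_3,\qquad
\kp_t=D\xi_t+R(\eta,\xi)\xi+F_2\xi.$$
Since $R(\xi,\kp)\xi\cdot\eta+R(\eta,\xi)\xi\cdot\kp=0$, we get, with
$Q:=P_t+D\kp$,
$$\frac12\frac{d\mathcal E}{dt}
=-\Ip{\xi_t,Q}+\Ip{F_1,P_t}+\Ip{\eta,F_2P+F_3}+\Ip{\kp,F_2\xi}.$$
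As in the proof of Proposition \ref{prop:system},
$\xi\wedge Q=F_4-F_1\wedge P$.
Put $\lambda:=\xi\cdot Q$.
The Lagrange identity reads
$$\xi_t\cdot Q=(\xi\wedge\xi_t)\cdot(\xi\wedge Q)
+\tfrac12\lambda\,\pd_tF_5-(\xi_t\cdot Q)F_5.$$
Combining these three formulas gives \eqref{eq:identity}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

By Remark \ref{rem:gauge}, we may assume that the two frames agree and are
smooth at $t=0$.
Let $U$ and $\bar U$ be the lists of the two solutions, each expressed in its
own frame, and write $\dl*:=*-\bar*$.
Note that $|\dl R|\le C|\dl e|$.
We define
\begin{align*}
X^2&:=\Nr{\dl\eta}^2+\Nr{\dl\kp}^2+\Nr{D(\sg\xi)}^2,\\
Y&:=\Nr{\dl\xi}_{H^{-1}}+\Nr{\dl J}_{H^{-1}}
+\Nr{\dl A}+\Nr{\dl W}+\Nr{\dl e},\\
Z&:=\Nr{\dl\xi}_{H^1}+\Nr{\dl P}_{H^1}
+\Nr{\dl A}+\Nr{\dl W}+\Nr{\dl e}+\Nr\sg_\infty.
\end{align*}
These functions are essentially bounded, and $Y\le CZ$.
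All estimates below hold for almost all $t$.

We have $Y(0)=0$.
Subtracting the two systems \eqref{eq:system}, we get
\begin{equation}
\label{eq:Y}
Y(t)\le C\int_0^tZ\,d\tau.
\end{equation}
Next, with $\bar D=\pd_x+\bar A$,
\begin{gather*}
\bar D\dl\xi=\dl\kp-\dl A\,\xi,\qquad
\bar D\dl P=\dl\eta-\dl W-\dl A\,P,\\
\bar\xi\wedge\dl P=\dl J-\dl\xi\wedge P.
\end{gather*}
The first relation and \eqref{eq:interp} bound $\Nr{\dl\xi}_{H^1}$ by
$C(X+Y)$.
Lemma \ref{lem:coercive} then bounds $\dl P$ and $\sg$, so that
\begin{equation}
\label{eq:Z}
Z\le C(X+Y).
\end{equation}

It remains to estimate $X$.
Let a prime denote linearization at $\bar U$.
Since $F_j(\bar U)=0$, linearizing \eqref{eq:identity} gives
\begin{equation}
\label{eq:linear}
\frac d{dt}\bigl(\mathcal E'V+\Ip{\bar\lambda,F_5'V}\bigr)
=\sum_j\Ip{\bar\Lambda_j,F_j'V}
\end{equation}
for all smooth $V$.
This identity is linear in $V$ and has smooth coefficients.
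So it holds also for $V=\dl U$, in the sense of distributions in $t$.

We write $F_j'\dl U=F_j(U)-G_j$, where $G_j$ collects the terms of degree at
least two in $\dl U$.
By \eqref{eq:system}, $F_1(U)$, $F_2(U)$ and $F_5(U)$ vanish, while
$$F_3(U)=\sg^2R(\xi,\kp)\xi,\qquad F_4(U)=-D(\sg^2\xi\wedge\kp)$$
have norm at most $CZ^2$ in $H^{-1}$.
Apart from its time derivative term, each $F_j$ has the form $\pd_xf+f_0$.
Here $f$ and $f_0$ are polynomials in the bounded functions $\xi$, $P$, $R$ and
in the $L^2$ functions $\xi_x$, $P_x$, $A$, $W$, of degree at most two in the
latter.
Their terms of degree at least two in $\dl U$ therefore have $L^1$ norm at most
$CZ^2$.
The only nonlinear term under $\pd_t$ is $\xi\wedge P$, and it contributes
$(\dl\xi\wedge\dl P)_t$ to $G_4$.
We move the derivatives onto the smooth functions $\bar\Lambda_j$, and find
that
$$\Theta:=\mathcal E'\dl U-\Ip{\bar\lambda,|\dl\xi|^2}
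+\Ip{\bar\Lambda_4,\dl\xi\wedge\dl P}$$
satisfies $|d\Theta/dt|\le CZ^2$.
As $t\to0$ through times at which \eqref{eq:energy} holds, $\dl\xi$ and $\dl P$
tend to $0$ weakly in $H^1$ by Lemma \ref{lem:velocity}~(3), and $\dl A$ and
$\dl W$ tend to $0$ in $L^2$.
So $\Theta\to0$, and $|\Theta(t)|\le C\int_0^tZ^2d\tau$.

By \eqref{eq:identity}, $\mathcal E(\bar U)$ is constant.
Hence admissibility gives
\begin{align*}
0&\ge\mathcal E(U)+\Nr{D(\sg\xi)}^2-\mathcal E(\bar U)\\
&=X^2+\mathcal E'\dl U+2\Ip{\bar\eta,\dl A\,\dl P}
+2\Ip{\bar\kp,\dl A\,\dl\xi}.
\end{align*}
Using \eqref{eq:interp}, we obtain
$$X^2\le|\Theta|+C(\Nr{\dl\xi}+\Nr{\dl A})Z
\le C\int_0^tZ^2d\tau+CY^{1/2}Z^{3/2}.$$
Together with \eqref{eq:Y}, \eqref{eq:Z} and Young's inequality, this yields
$Z^2\le C\int_0^tZ^2d\tau$.
Therefore $Z=0$.
\qed

\begin{corollary}
Let $\bar\gm$ be as in Theorem \ref{thm:unique}.
For small $h>0$, the solution of \eqref{eq:thick} with the same data exists on
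$[0,T]$, and it converges to $\bar\gm$ in $C^0([0,T],C^1)$ as $h\to0$.
\end{corollary}

\begin{proof}
Run the proof of Proposition \ref{prop:existence} with these fixed data and
any sequence $h_k\to0$.
By Theorem \ref{thm:unique}, the limit equals $\bar\gm$ until it becomes a
geodesic or reaches time $T$.
So it is not a geodesic at any time in $[0,T]$, and it does not depend on the
subsequence.
\end{proof}

\section{An example of stiffening}
\label{sec:example}

Let $M={\bf C}^3$, $k_1=2\pi$, $k_2=4\pi$, and let $k_3=N\in2\pi{\bf N}$ be
large.
We choose any thickness $0\le h\le1/N$.
The motion
$$\gm^N(x,t)=\bigl(k_j^{-1}u_j(t)e^{ik_jx}\bigr)_{j=1,2,3},
\qquad u_j(t)\in\RR,$$
solves \eqref{eq:thick} with $\mu=\mu(t)$ if
\begin{equation}
\label{eq:ode}
c_j\ddot u_j+k_j^2u_j=\mu u_j,\qquad\sum_ju_j^2=1,
\qquad c_j:=k_j^{-2}+h^2.
\end{equation}
This is a mechanical system on the sphere $S^2$.
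Its solutions exist for all time, and the energy of $\gm^N$ is
$\sum(c_j\dot u_j^2+k_j^2u_j^2)$.
We take
$$\dot u(0)=0,\qquad u_3(0)=1/N,\qquad u_1(0)=u_2(0)>0.$$
Then $\gm^N(0)$ converges in $C^1$ to a smooth wire $\gm_0$ with elastic
energy $E_0=(k_1^2+k_2^2)/2$, and the energy of $\gm^N$ tends to $E_0+1$.
There are no closed geodesics, so $B(\gm^N)$ is bounded below by compactness.
Let $(\gm,\sg)$ be a limit on $[0,1]$ given by Theorem \ref{thm:limit}, using
the constant frame.

\begin{theorem}
\label{thm:example}
For every $0<T\le1$, the function $\sg$ does not vanish identically on
$[0,T]$, and $\gm$ is not a weak solution on $[0,T]$ with stiffness $1$ and
data $(\gm_0,0)$.
\end{theorem}

\begin{proof}
Let $b_j$ be the vector $ie^{ik_jx}$ in the $j$-th factor of ${\bf C}^3$.
By \eqref{eq:P} and \eqref{eq:ode},
$$\xi^N=\sum u_jb_j,\qquad P^N=-\sum k_j^{-2}\dot u_jb_j,\qquad W^N=0.$$
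So $m^N$ and $\sg$ do not depend on $x$.
In the limit $\xi=b_1\cos\phi+b_2\sin\phi$ with a Lipschitz function
$\phi(t)$, and $\phi(0)=\pi/4$.
Put
$$a(\phi):=k_1^{-2}\sin^2\phi+k_2^{-2}\cos^2\phi,\qquad
v(\phi):=k_1^2\cos^2\phi+k_2^2\sin^2\phi.$$
Then $E(t)=a\dot\phi^2+v$ and $J=-a\dot\phi\,b_1\wedge b_2$.
Equation (d) becomes
\begin{equation}
\label{eq:phi}
\frac d{dt}(a\dot\phi)-\frac12a'(\phi)\dot\phi^2+\frac12s\,v'(\phi)=0,
\qquad s=1+\sg^2.
\end{equation}

Suppose that $\sg=0$ on $[0,T]$.
Then $\phi$ is smooth there, $\dot\phi(0)=0$ because $J(0)=0$, and so
$E(t)=E_0$.
By \eqref{eq:Pk} and \eqref{eq:sigma}, $P^N$ converges strongly in $L^2$, and
so do $\dot u_1$ and $\dot u_2$.
Hence
$$z:=u_3\dot u_3=-(u_1\dot u_1+u_2\dot u_2)\to0\quad\text{in }L^2(0,T),$$
while the energy $\mathcal F:=c_3\dot u_3^2+N^2u_3^2$ of the third mode tends
to $1$ in $L^1(0,T)$.
We show that these two facts are incompatible.

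Put $\alpha:=c_3\dot u_3^2-N^2u_3^2$.
Since $1\le N^2c_3\le2$, the functions $\alpha$ and $z$ are bounded, and
$\mathcal F^2=\alpha^2+4N^2c_3z^2$.
From \eqref{eq:ode},
$$c_3\dot z=\alpha+\mu u_3^2,\qquad
-\dot z=q\mu+O(1),\qquad
\dot\alpha=2(\mu-2N^2)z,$$
where $q:=u_1^2/c_1+u_2^2/c_2$ lies between two positive constants.
Eliminating $\mu$ from the first two relations, we get
$$N^{-2}\dot z=\alpha/w+O(N^{-2}),\qquad w:=N^2(c_3+u_3^2/q)\in[1,C].$$
Thus $|\mu|\le CN^2$ and $|\dot\alpha|\le CN^2|z|$.
We multiply the last displayed equation by $\alpha$ and integrate by parts:
$$\int_0^T\frac{\alpha^2}w\,dt=-N^{-2}\int_0^T\dot\alpha z\,dt+O(N^{-2})
\le C\int_0^Tz^2dt+O(N^{-2})\to0.$$
So $\mathcal F\to0$ in $L^2(0,T)$, a contradiction.
This proves the first statement.

Suppose now that $\gm$ is also a weak solution on $[0,T]$ with stiffness $1$
and data $(\gm_0,0)$.
By Remark \ref{rem:gauge} we may use the constant frame, and $W=0$ by (c).
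So its field $P$ differs from the one above by a vector $c(t)$ independent of
$x$.
We test (d) with $\varphi(t)\,b_1\wedge b_2$.
The vector $c(t)$ drops out, because $b_1$ and $b_2$ have mean zero.
Hence \eqref{eq:phi} holds also with $s=1$, and $\sg^2v'(\phi)=0$.
Since $v'(\pi/4)\ne0$, we get $\sg=0$ for small $t$, contrary to the first
statement.
\end{proof}

\end{document}
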